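\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Hb{\mathbb{H}}
\def\Wb{\mathbb{W}}
\def\Xb{\mathbb{X}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Wc{\mathcal{W}}
\def\dd{\mathsf{d}}
\def\one{\mathbf{1}}
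\def\eps{\varepsilon}
\def\taub{\boldsymbol{\tau}}
\def\bX{\mathbf{X}}
\def\bB{\mathbf{B}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp rates in the limit theory of mean field optimal stopping with non-Markov dynamics and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed at which the $N$-player optimal stopping problem converges to its mean field limit. The coefficients are path dependent, Lipschitz, measurable in time and possibly degenerate, and there is a common noise. The Hausdorff distance between the set of $N$-player stopped rules and the set of mean field stopped rules is of exact order $(\log N)^{-1/2}$ if and only if the initial empirical measures converge at least that fast. For Lipschitz rewards the values converge at this rate, which cannot be improved, and near-optimal rules of the two problems correspond to each other at the same rate. For Markov data that are Lipschitz in the joint law of the state and the stopping date, for the parabolic distance, the optimal rate is $N^{-1/(n+2)}$, where $n$ is the dimension of the state.
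\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G40, 49N80, 60K35, 60B10.

\section{Introduction}

Fix a horizon $T>0$ and independent Brownian motions $W$ and $B$. In the mean field optimal stopping problem with common noise, a stopping time $\tau$ determines a state through
\begin{equation}\label{eq:intro}
X_t=X_0+\int_0^{t\wedge\tau}b(s,X_{s\wedge\cdot},\mu_s)\,ds+\int_0^{t\wedge\tau}\sigma(s,X_{s\wedge\cdot},\mu_s)\,dW_s+\int_0^{t\wedge\tau}\sigma_0(s,X_{s\wedge\cdot},\mu_s)\,dB_s,
\end{equation}
where $\mu_s$ is the law of the history of $(X,W,\tau)$ up to time $s$, given the common noise. One maximizes
\[
\E\Big[\int_0^\tau f(s,X_{s\wedge\cdot},\mu_s)\,ds+g(\tau,X,\mu_T)\Big].
\]
In the $N$-player problem, $\mu$ is replaced by the empirical measure of $N$ particles. A planner who sees all the noises chooses $N$ stopping times so as to maximize the average reward.

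For controlled dynamics, the convergence of such problems is due to Lacker \cite{Lacker} and to Djete, Possama\"i and Tan \cite{DPT}. Rates have been studied for Markov models, see Cecchin \cite{Cecchin} and Daudin, Delarue and Jackson \cite{DDJ}. Munoz \cite{Munoz} recently found the optimal rate for drift control on the torus, with additive nondegenerate idiosyncratic noise and additive common noise. For path-dependent systems with neither control nor stopping, He and Yuan \cite{HY1} proved propagation of chaos on path space at the sharp rate $(\log N)^{-1/2}$.

For stopped dynamics, Talbi, Touzi and Zhang \cite{TTZ} proved convergence in the Markov case without common noise. The closest work to ours is that of He \cite{He}, who proved convergence of the values and of the optimizers for \eqref{eq:intro}, and raised the question of the rate in \cite[Remark 3.1(v)]{He}. Related limit problems are treated in \cite{BEH,CJS}. A rate $N^{-1/2}$ for finitely many states and dates appears in Magnino, Zhu and Lauri\`ere \cite{MZL}. We know of no earlier rate for the problems of \cite{He,TTZ}.

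Our goal is to find the exact rate, with no assumption on the dynamics beyond those of \cite{He}. The difficulty is that the planner can correlate the particles arbitrarily, so estimates for independent samples, such as those of \cite{HY1}, give only one of the two inequalities. For the other, we add to the $N$-player system a tagged particle with its own noise, which imitates the stopping decisions of the particles that resemble it. The idea of building a mean field competitor from each realization of the particle system is also the basis of \cite{Munoz}. The estimates there rest on heat smoothing, which is not available here.

We use two constructions. In the path-dependent case, we show that a particle can be followed in real time, to accuracy $(\log N)^{-1/2}$, by a chain with at most $\sqrt N$ states which is exactly Markov given its environment. Errors can then be added up in total variation, where they are polynomially small. In the Markov case, we construct a diffusion whose conditional law is exactly a mollification of the empirical measure, and show that only a small part of its noise comes from the $N$ idiosyncratic noises.

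Section \ref{sec:form} formulates the problems and Section \ref{sec:main} states the results. Section \ref{sec:proofs} has five subsections of intermediate results and a last one in which the theorems are deduced.

\section{Mean field optimal stopping problem: formulations}\label{sec:form}

Let $n,d\ge1$ and $\ell\ge0$ be integers and let $p\ge2$. We write $\Cc^k:=C([0,T],\R^k)$, $\|x\|_t:=\sup_{s\le t}|x_s|$, $\|x\|:=\|x\|_T$, and $\jb{y}:=(1+|y|^2)^{1/2}$. Products carry the sum metric. The Wasserstein distance on $\Pc_p$ is $\Wc_p$, and $|m|_p:=\Wc_p(m,\delta_0)$. The Wiener measure on $\Cc^d$ is $\Wb$. Filtrations are completed and made right-continuous, and stopping times take values in $[0,T]$.

Set $E:=\Cc^n\times\Cc^d\times[0,T]$ and $\pi_t(x,w,\theta):=(x_{t\wedge\cdot},w_{t\wedge\cdot},\theta\wedge t)$. For $m\in\Pc_p(E)$ let $m_t:=m\circ\pi_t^{-1}$. The data are Borel maps
\[
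a=(b,\sigma,\sigma_0):[0,T]\times\Cc^n\times\Pc_p(E)\to\R^{n\times(1+d+\ell)},\qquad f,g:[0,T]\times\Cc^n\times\Pc_p(E)\to\R .
\]
From now on $a(t,x,m)$ stands for $a(t,x_{t\wedge\cdot},m_t)$, and likewise for $f$. With $\zeta_t:=(t,W_t,B_t)$, equation \eqref{eq:intro} reads
\begin{equation}\label{eq:MKV}
X_t=X_0+\int_0^{t\wedge\tau}a(s,X,\mu)\,d\zeta_s .
\end{equation}

\begin{assumption}[Path-dependent case]\label{ass:P}
With $\dd_t(m,m'):=\Wc_p(m_t,m'_t)$, for some $L>0$,
\[
|a(t,0,\delta_0)|\le L,\qquad |a(t,x,m)-a(t,x',m')|\le L\big(\|x-x'\|_t+\dd_t(m,m')\big).
\]
\end{assumption}

For the Markov case, equip $\Xb:=\R^n\times([0,T]\cup\{T+1\})$ with the parabolic distance $|y-y'|+|\theta-\theta'|^{1/2}$. Put $\theta^{(t)}:=\theta$ if $\theta<t$ or $t=T$, and $\theta^{(t)}:=T+1$ otherwise. Let $[m]_t$ be the image of $m$ under $(x,w,\theta)\mapsto(x_t,\theta^{(t)})$. This is a function of $m_t$. It records where the particles are, which of them have been stopped, and when.

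\begin{assumption}[Markov case]\label{ass:M}
We have $p=2$, and $q\in[1,2]$ satisfies $2q<n+2$. With $\dd_t(m,m'):=\Wc_q([m]_t,[m']_t)$, for some $L>0$, we have $|a(t,0,\delta_0)|\le L$, $|f|\le L$, and
\begin{align*}
|(a,f)(t,x,m)-(a,f)(t,x',m')|&\le L\big(|x_t-x'_t|+\dd_t(m,m')\big),\\
|g(\theta,x,m)-g(\theta',x',m')|&\le L\big(|\theta-\theta'|^{1/2}+|x_T-x'_T|+\dd_T(m,m')\big).
\end{align*}
\end{assumption}

Thus $q=1$ is always allowed, and $q=2$ is allowed for $n\ge3$. Under either assumption, $|a(t,x,m)|\le C(1+\|x\|_t+|m_t|_p)$. Unless stated otherwise, the positive constants $c,C$ depend only on $n,d,\ell,p,q,T,L$.

\subsection{Weak formulation on the canonical space}

Let $(X,W,\tau,B,\mu)$ be the canonical element of $\Omega:=E\times\Cc^\ell\times\Pc_p(E)$. Let $\F=(\Fc_t)$ be generated by $(\pi_t(X,W,\tau),B_{t\wedge\cdot},\mu_t)$, and let $\Gc:=\sigma(B,\mu)$.

\begin{definition}\label{def:weak}
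For $\nu\in\Pc_p(\R^n)$, the set $\Pc_W(\nu)$ of weak stopped rules consists of the probabilities on $\Omega$ under which
\begin{enumerate}[(i)]
\item $(W,B)$ is an $\F$-Brownian motion and \eqref{eq:MKV} holds;
\item $X_0$ has law $\nu$ and is independent of $\Gc$;
\item $\mu=\Lc(X,W,\tau\,|\,\Gc)$;
\item $W$ is a Brownian motion for the filtration $(\Fc_t\vee\Gc)$.
\end{enumerate}
We set $J(\P):=\E^\P[\int_0^\tau f(s,X,\mu)ds+g(\tau,X,\mu)]$ and $V(\nu):=\sup_{\P\in\Pc_W(\nu)}J(\P)$.
\end{definition}

\begin{remark}
(i) Assumption \ref{ass:P} is the assumption of \cite{He} on the dynamics. The bound at the origin is implicit in the growth estimate used there. In \cite{He} the $W$-coordinate of $\mu_t$ is written unstopped. We stop it so that the integrands of the $N$-player system are adapted.

(ii) Definition \ref{def:weak} restates \cite[Definition 2.1]{He}. Indeed, (iv) says that $\P(D_1\cap D_2|\Gc)=\P(D_1|\Gc)\P(D_2)$ for $D_1\in\Fc_t$ and $D_2\in\sigma(W_s-W_t,s\ge t)$. Given (i) and (iii), this is equivalent to the $(H)$-hypothesis imposed there.

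(iii) Under Assumption \ref{ass:P}, \cite[Theorem 3.1]{He} states that $\Pc_W(\nu)$ is $\Wc_p$-compact, and that for bounded lower semicontinuous rewards $V(\nu)$ equals the strong value, in which $\tau$ is a stopping time of $(X_0,W,B)$. The proofs of our theorems do not use this result.
\end{remark}

\subsection{The large population problem}

Let $N\ge2$. A probability space $\Omega^0$ carries a Brownian motion $\bB=(W^1,\dots,W^N,B)$ and an independent vector $\bX_0=(X^1_0,\dots,X^N_0)\in L^p$. The law of $\bX_0$ is arbitrary and may depend on $N$. Let $\F^N$ be the filtration of $(\bX_0,\bB)$ and let $\zeta^i_t:=(t,W^i_t,B_t)$. A \emph{strategy} is a vector $\taub=(\tau^1,\dots,\tau^N)$ of $\F^N$-stopping times. It determines
\begin{equation}\label{eq:N}
X^i_t=X^i_0+\int_0^{t\wedge\tau^i}a(s,X^i,\mu^N)\,d\zeta^i_s,\qquad \mu^N:=\frac1N\sum_{i=1}^N\delta_{(X^i,W^i,\tau^i)},
\end{equation}
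and the probability $\P_N(\taub):=\frac1N\sum_i\Lc(X^i,W^i,\tau^i,B,\mu^N)$ on $\Omega$. Let $\Pc^N$ be the set of all $\P_N(\taub)$. The $N$-player value is $V^N:=\sup_{\P\in\Pc^N}J(\P)$.

\section{Main results}\label{sec:main}

For $\nu\in\Pc_p(\R^n)$, let $D_N$ be the Hausdorff distance between $\Pc^N$ and $\Pc_W(\nu)$ in $(\Pc_p(\Omega),\Wc_p)$. Set $\nu^N:=\frac1N\sum_i\delta_{X^i_0}$, $\gamma:=1/(32(n+d+p))$, and
\begin{gather*}
e_N:=\E\big[\Wc_p(\nu^N,\nu)^p\big]^{1/p},\qquad \Theta_\nu(R):=\Big(\int_{|x|>R}|x|^p\nu(dx)\Big)^{1/p},\\
r_N:=\frac{1+|\nu|_p}{\sqrt{\log N}}+e_N+\Theta_\nu(N^\gamma).
\end{gather*}

\begin{theorem}\label{thm:rules}
Let Assumption \ref{ass:P} hold.
\begin{enumerate}[(i)]
\item For all $N\ge2$, $\bX_0\in L^p$ and $\nu\in\Pc_p(\R^n)$,
\[
\max\Big\{\frac{c}{\sqrt{\log N}},\,e_N\Big\}\le D_N\le C\,r_N .
\]
\item If the $X^i_0$ are independent with laws $\nu_i$ and $\nu=\frac1N\sum_i\nu_i$, then $e_N\le CN^{-\gamma}+2\Theta_\nu(N^\gamma)$. In particular,
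\[
r_N\le\frac{C}{\sqrt{\log N}}\Big(1+\int|x|^p\log^{p/2}(2+|x|)\,\nu(dx)\Big)^{1/p}.
\]
\item Fix $\nu$ and let $N\to\infty$. Then $D_N\to0$ if and only if $e_N\to0$. Moreover, $D_N\asymp(\log N)^{-1/2}$ if and only if $e_N=O((\log N)^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:values}
Let Assumption \ref{ass:P} hold. Let $\omega:\R_+\to\R_+$ be concave and nondecreasing, with $\omega(0)=0$ and $\omega(r)\ge r$. Suppose that $|f|\le L$, and that $g$ and all the $f(t,\cdot,\cdot)$ have modulus of continuity $\omega$.
\begin{enumerate}[(i)]
\item We have $|V^N-V(\nu)|\le C\omega(r_N)$.
\item Every $\eta$-optimal element of either of the sets $\Pc^N$, $\Pc_W(\nu)$ is within $\Wc_p$-distance $Cr_N$ of an $(\eta+C\omega(r_N))$-optimal element of the other.
\item For each sign $\pm$ there are bounded rewards as above such that, for all dynamics, all initial data and all $N\ge2$,
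\[
\pm\big(V^N-V(\nu)\big)\ge c\,\omega\big((\log N)^{-1/2}\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:markov}
Let Assumption \ref{ass:M} hold, and let $\frac1N\sum_i\E|X^i_0|^8+\int|x|^{n+5}\nu(dx)\le M$. Then, with $C$ depending also on $M$,
\[
|V^N-V(\nu)|\le C\big(N^{-1/(n+2)}+e_N\big).
\]
For every $n\ge1$ there are data satisfying these hypotheses, with $e_N=0$, for which $V(\nu)-V^N\ge cN^{-1/(n+2)}$ for all $N\ge2$.
\end{theorem}

\begin{remark}
(i) In \cite[Theorem 3.2]{He} the initial states are independent, $\bar\nu_N:=\frac1N\sum_i\nu_i$ has a bounded moment of some order above $p$, and it is shown that $V^N-V(\bar\nu_N)\to0$. For Lipschitz rewards we obtain
\[
|V^N-V(\bar\nu_N)|\le C(\log N)^{-1/2},
\]
where $C$ also depends on the moment bound and on the rewards. For bounded continuous rewards, $D_N\to0$ and the compactness of $\Pc_W(\nu)$ give the convergence of values and optimizers as soon as $e_N\to0$. Neither independence nor an extra moment is needed.

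(ii) The logarithm is not caused by the presence of $W$ in $\mu$. The proof of Theorem \ref{thm:values} contains an example in which the data see only the law of $X$.

(iii) We have $e_N=0$ for deterministic initial positions and $\nu=\nu^N$. Theorem \ref{thm:markov} applies in particular to data that depend only on the law of the position and the survival indicator, which is the type of dependence in \cite{TTZ}. We do not claim that the exponent is optimal in this smaller class.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

In this subsection either assumption may hold. Suppose that, on a space where $(W,B)$ is a Brownian motion, $\tau$ is a stopping time and all processes are adapted,
\[
X_t=X_0+\int_0^{t\wedge\tau}a(s,X,m)\,d\zeta_s,\qquad X'_t=X_0+\int_0^{t\wedge\tau}a(s,X',m')\,d\zeta_s+\mathcal R_t .
\]
The Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma give
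\begin{equation}\label{eq:stab}
\E\|X-X'\|_t^p\le C\,\E\|\mathcal R\|^p+C\int_0^t\E\,\dd_s(m,m')^p\,ds .
\end{equation}
Also, if $\P_N(\taub)$ and a weak rule $\P$ are realized on one space with the same $B$, then
\begin{equation}\label{eq:lift}
\Wc_p(\P_N(\taub),\P)\le2\,\|\Wc_p(\mu^N,\mu)\|_{L^p},
\end{equation}
because $\P_N(\taub)=\E[\mu^N\otimes\delta_{(B,\mu^N)}]$ and $\P=\E[\mu\otimes\delta_{(B,\mu)}]$.

\begin{lemma}\label{lem:mom}
There is a constant $C_0$ such that the bounds
\begin{equation}\label{eq:env}
\E\big[|m|_p^{2p}\,\big|\,\Ic\big]\le C_0\Lambda^{2p},\qquad \E\big[\Wc_p(m_s,m_t)^p\,\big|\,\Ic\big]\le C_0\Lambda^p|t-s|^{p/2}
\end{equation}
hold for $(m,\Ic,\Lambda)=(\mu^N,\sigma(\bX_0),1+|\nu^N|_p)$ under any strategy, and for $(m,\Ic,\Lambda)=(\mu,\sigma(X_0),1+|\nu|_p)$ under any $\P\in\Pc_W(\nu)$.
\end{lemma}

\begin{proof}
Let $\psi(t):=\E[|m_t|_p^{2p}|\Ic]$. By stopping when $|m_t|_p$ becomes large, we may assume that $\psi$ is finite. Each state process $X$ satisfies $\E[\|X\|_t^{2p}|\Ic]\le C(1+|X_0|^{2p}+\int_0^t\psi)$. In the first case, Minkowski's inequality gives
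\[
\psi(t)^{1/2}\le C+\frac CN\sum_i\E\big[\|X^i\|_t^{2p}\,\big|\,\Ic\big]^{1/2}.
\]
In the second case $X_0$ is independent of $\Gc$. Hence $\psi$ is deterministic, and Minkowski's integral inequality gives $\psi(t)^{1/2}\le C+C\,\E\big[\E[\|X\|_t^{2p}|X_0]^{1/2}\big]$. In both cases $\psi(t)\le C(\Lambda^{2p}+\int_0^t\psi)$, which proves the first bound. The second follows from BDG, on coupling $m_s$ and $m_t$ through $(\pi_s,\pi_t)$.
\end{proof}

A \emph{generalized strategy} is a vector of stopping times on any filtered space on which $\bB$ is a Brownian motion and $\bX_0$ is known at time $0$ and has the prescribed law. It defines $\P_N(\taub)$ as before. As in \cite{DPT,He}, the extra randomness can be taken from a short initial piece of Brownian path.

\begin{lemma}\label{lem:derand}
For every generalized strategy $\taub$, the law $\P_N(\taub)$ is a $\Wc_p$-limit of laws $\P_N(\taub')$, where each $\taub'$ is a strategy whose components take values in a finite subset of $(0,T]$.
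\end{lemma}

\begin{proof}
Let $\eta=T/k$, and round each $\tau^i$ up to a point $\hat\tau^i$ of $\{\eta,2\eta,\dots,T\}$. In \eqref{eq:stab} this produces remainders of order $\sqrt\eta$ in $L^p$. The change of the dates themselves contributes $O(\eta)$ to $\int_0^T\dd_s^p\,ds$, under either assumption. By Gronwall's lemma, $\P_N(\hat\taub)\to\P_N(\taub)$ as $\eta\to0$.

The increments of $\bB$ after time $j\eta$ are independent of $\bX_0$, of the past of $\bB$ and of the decisions taken up to that time. By sampling the decisions successively, we can therefore reproduce the law of $(\bX_0,\bB,\hat\taub)$ with a nonanticipative Borel rule $\Psi(\bX_0,\bB,U)$, where $U$ is an independent uniform variable.

On $\Omega^0$, the bridge $(W^1_t-tW^1_\eta/\eta)_{t\le\eta}$ has a nonatomic law. It is independent of the family formed by $\bX_0$, $(W^1_t)_{t\ge\eta}$ and the other Brownian motions. A Borel function of it yields an independent pair made of a new bridge and a uniform variable $U$. Let $\bB'$ be $\bB$ with the old bridge replaced by the new one, and set $\taub':=\Psi(\bX_0,\bB',U)$. No decision is taken before time $\eta$, so $\taub'$ is a strategy.

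The system \eqref{eq:N} driven by $(\bB',\taub')$ has the law of the one driven by $(\bB,\hat\taub)$. Compare it with the system driven by $(\bB,\taub')$. On $[0,\eta]$ both are $\Fc^N_\eta$-measurable and stay within $O(\sqrt\eta)$ of $\bX_0$ in $L^p$. Moreover, $\|\bB-\bB'\|=O(\sqrt\eta)$ in $L^p$, and $\bB=\bB'$ on $[\eta,T]$. Gronwall's lemma on $[\eta,T]$ shows that the two systems are $O(\sqrt\eta)$ apart.
\end{proof}

We fix an optimal coupling of $\nu^N$ and $\nu$ that depends measurably on $\bX_0$, and write it as $\frac1N\sum_i\delta_{X_0^i}\otimes(h_i\nu)$. The densities $h_i=h_i(\bX_0,\cdot)\ge0$ can be chosen jointly measurable, and
\begin{equation}\label{eq:h}
\int h_i\,d\nu=1,\qquad\frac1N\sum_ih_i=1,\qquad\frac1N\sum_i\E\int|x-X^i_0|^ph_i(x)\,\nu(dx)=e_N^p .
\end{equation}

The tagged particles will be defined on a product $\Omega^0\times\Omega'$ with the product filtration $\Hb=(\Hc_t)$. We write $\Nc:=\Fc^N_T$. The filtered space $\Omega'$ carries, at time $0$, a variable $X_0$ of law $\nu$ and a sequence of uniform variables. It also carries as many Brownian motions as we need, and all these objects are independent. With one of the uniform variables we draw a label $I$, equal to $i$ with probability $h_i(X_0)/N$. Then
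\begin{equation}\label{eq:I}
I\text{ is uniform on }\{1,\dots,N\}\text{ given }\Nc,\qquad\|X^I_0-X_0\|_{L^p}=e_N .
\end{equation}
The symbols $U_0,U_1,\dots$ denote further uniform variables from this sequence.

\begin{lemma}\label{lem:close}
Fix a strategy. Let $(W,B)$ be an $\Hb$-Brownian motion such that $W$ is also an $(\Hc_t\vee\Nc)$-Brownian motion. Let $\tau$ be an $\Hb$-stopping time and let $X'$ be continuous and adapted. Set
\[
\mathcal R_t:=X'_t-X_0-\int_0^{t\wedge\tau}a(s,X',\mu^N)\,d\zeta_s,\qquad\mu':=\Lc(X',W,\tau\,|\,\Nc).
\]
Suppose that $\E\|\mathcal R\|^p\le r^p$ and $\sup_t\|\dd_t(\mu',\mu^N)\|_{L^p}\le r$. Then there is $(X,\mu)$ such that $\Lc(X,W,\tau,B,\mu)\in\Pc_W(\nu)$ and $\sup_t\|\dd_t(\mu,\mu^N)\|_{L^p}\le Cr$.
\end{lemma}

\begin{proof}
Conditioning on $\Nc$ is integration over $\Omega'$, so it maps $\Hc_t$-measurable variables to $\Fc^N_t$-measurable ones. Picard iteration therefore gives an adapted solution of \eqref{eq:MKV} with $\mu=\Lc(X,W,\tau|\Nc)$. Since $\sigma(B,\mu)\subset\Nc$, its law satisfies Definition \ref{def:weak}. Finally,
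\[
\dd_t(\mu,\mu^N)\le\E\big[\|X-X'\|_t^p\,\big|\,\Nc\big]^{1/p}+\dd_t(\mu',\mu^N),
\]
and we conclude by \eqref{eq:stab} and Gronwall's lemma.
\end{proof}

We also record two elementary facts. Let $u$ be the empirical measure of $N$ independent variables, not necessarily with the same law, in a finite set $S$. Let $v,v'$ be probabilities on $S$, and let $\Gamma$ map $S$ into a ball of radius $R$ of a metric space. Then
\begin{equation}\label{eq:count}
\E\|u-\E u\|_{\ell^1}\le\sqrt{|S|/N},\qquad\Wc_p(v\circ\Gamma^{-1},v'\circ\Gamma^{-1})^p\le(2R)^p\|v-v'\|_{\ell^1}.
\end{equation}
The first follows from $\mathrm{Var}\,u(s)\le\E u(s)/N$ and the Cauchy--Schwarz inequality. The second follows from a maximal coupling.

\subsection{Following a particle with finite memory}

Let Assumption \ref{ass:P} hold. An \emph{input} consists of the following objects on a space with a filtration $(\Hc_t)$: a Brownian motion $(W,B)$; a $\sigma$-field $\Ic\subset\Hc_0$; $\Ic$-measurable variables $\xi\in\R^n$ and $\Lambda\ge1+|\xi|$; and a random $m\in\Pc_p(E)$ such that $(m_t)$ is adapted and \eqref{eq:env} holds. We do not assume that $m$ is independent of $W$. Let $X^\xi$ solve the unstopped equation $X^\xi_t=\xi+\int_0^ta(s,X^\xi,m)\,d\zeta_s$, and put
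\[
\chi_N(u):=u(\log N)^{-1/2}+u\min\{1,uN^{-2\gamma}\}.
\]

\begin{proposition}\label{prop:code}
There is a constant $N_0$ such that for $N\ge N_0$ the following objects exist and do not depend on the input: an integer $K\le C\log N$, a set $S$ with $(K+1)|S|\le\sqrt N$, Borel maps $\Phi_{-1},\dots,\Phi_{K-1}$ into $S$, and a Borel map $\Gamma$ into the ball of $E$ with centre $0$ and radius $CN^{2\gamma}$. They have the following property.

Let $t_k:=kT/K$, let $B^{(k)},W^{(k)}$ be the increment paths on $[t_k,t_{k+1}]$, and define
\begin{equation}\label{eq:chain}
s_0:=\Phi_{-1}(\xi),\qquad s_{k+1}:=\Phi_k\big(s_k,m_{t_k},B^{(k)},W^{(k)}\big).
\end{equation}
Then for every input and every stopping time $\tau$, with $\hat\tau:=\min\{t_k:t_k\ge\tau\}$,
\begin{equation}\label{eq:code}
\E\big|(X^\xi_{\tau\wedge\cdot},W,\tau)-\Gamma(s_K,\hat\tau,m)\big|^p\le C\,\E\big[\chi_N(\Lambda)^p\big].
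\end{equation}
\end{proposition}

The state will hold a coarse record of the past and a precise record of the current position. The precise record prevents rounding errors from accumulating. It is overwritten at each step, so it uses little memory. The coarse record has variable length, adapted to the realized oscillations. Such codes are used in \cite{HY1} to quantize a whole path, and separate labels for paths and endpoints appear in \cite{HY2} for Markov diffusions. What we need in addition is the exact recursion \eqref{eq:chain}.

\begin{proof}
Let $\bar n:=n+d$ and $Y:=(X^\xi,W)$. Then $dY_t=A(t,Y,m)\,d\zeta_t$, where $A$ is $a$ with the rows $(0,I_d,0)$ appended. Put $\kappa:=1+\sqrt{\bar n}$. For an integer $K\ge100\kappa^2$ to be chosen, let $h:=T/K$, $\eps:=K^{-1/2}$ and $\delta:=\eps/K$. We write $\lfloor\cdot\rfloor_\delta$ for rounding down to $\delta\mathbb Z$ in each coordinate.

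\medskip\noindent\textbf{Step 1: the scheme.}
For a continuous $v:[0,1]\to\R^{\bar n}$ with $v(0)=0$, let $j(v)$ be the least integer $j\ge1$ such that $|v(u)-v(u')|\le1$ whenever $|u-u'|\le1/j$. Let $Qv$ be the linear interpolation of the points $\lfloor v(i/j(v))\rfloor_1$, $0\le i\le j(v)$. Then
\[
\sup|Qv-v|\le\kappa,\qquad j(v)\le1+[v]_{1/4}^4,
\]
where $[v]_{1/4}$ is the $\frac14$-H\"older seminorm. The increments between these points form a word of length $j(v)$ in the alphabet $\{-1,0,1\}^{\bar n}$, and this word determines $Qv$.

We define points $z_k$, and paths $y_k\in\Cc^{\bar n}$ that are constant after $t_k$. Start from $z_0:=\lfloor(\xi,0)\rfloor_\delta$ and $y_0\equiv z_0$. Given $(z_k,y_k)$, set, for $t\in[t_k,t_{k+1}]$ and $u\in[0,1]$,
\begin{gather*}
\rho_k:=1+\|y_k\|+|m_{t_k}|_p,\qquad\Delta_k(t):=\int_{t_k}^tA(s,y_k,m_{t_k})\,d\zeta_s,\\
v_k(u):=\frac{u\,(z_k-y_k(t_k))+\Delta_k(t_k+uh)}{\eps\rho_k}.
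\end{gather*}
Let $y_{k+1}:=y_k$ on $[0,t_k]$, and
\[
y_{k+1}(t_k+uh):=y_k(t_k)+\eps\rho_k\,Qv_k(u),\qquad z_{k+1}:=\lfloor z_k+\Delta_k(t_{k+1})\rfloor_\delta .
\]
Denote by $\mathsf w_k$ the word of $v_k$ and by $j_k$ its length.

\medskip\noindent\textbf{Step 2: accuracy.}
The sequence $\rho_k$ is nondecreasing, and $|z_{k+1}-y_{k+1}(t_{k+1})|\le\kappa\eps\rho_k+\kappa\delta$. Hence
\begin{equation}\label{eq:reg}
|z_k-y_k(t_k)|\le2\kappa\eps\rho_k,\qquad|y_{k+1}(t)-z_k-\Delta_k(t)|\le3\kappa\eps\rho_k\quad\text{on }[t_k,t_{k+1}].
\end{equation}
Let $\bar Y$ be the process that starts from $(\xi,0)$ and has increments $\Delta_k$ on $[t_k,t_{k+1}]$. Then $|z_k-\bar Y_{t_k}|\le(k+1)\kappa\delta\le2\kappa\eps$, so
\[
\|y_k-\bar Y\|_{t_k}\le5\kappa\eps\rho_k\le\rho_k/2 .
\]
In particular $\rho_k\le2(1+\|\bar Y\|_{t_k}+|m|_p)$. The integrand of $\Delta_k$ is bounded by $C\rho_k$. Thus BDG, \eqref{eq:env} and Gronwall's lemma give
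\begin{equation}\label{eq:rho}
\E\big[\rho_K^{2p}+\|Y\|^{2p}\,\big|\,\Ic\big]\le C\Lambda^{2p}.
\end{equation}
For $s\in[t_k,t_{k+1}]$, the integrands of $Y$ and $\bar Y$ differ by at most
\[
L\Big(\|Y-\bar Y\|_{t_k}+5\kappa\eps\rho_K+\sup_{t_k\le u\le s}|Y_u-Y_{t_k}|+\Wc_p(m_s,m_{t_k})\Big).
\]
Each of the last three terms has conditional $p$-th moment at most $C\eps^p\Lambda^p$. A second use of Gronwall's lemma bounds $Y-\bar Y$, and we get
\begin{equation}\label{eq:acc}
\E\big[\|Y-y_K\|^p\,\big|\,\Ic\big]\le C\eps^p\Lambda^p .
\end{equation}

\medskip\noindent\textbf{Step 3: length of the record.}
By \eqref{eq:reg} and $h=T\eps^2$, the process $v_k$ is an It\^o process on $[0,1]$ whose coefficients are bounded by a constant. BDG and Kolmogorov's criterion give $\E[j_k^{2p}|\Hc_{t_k}]\le C_1^{2p}$ for a constant $C_1$. By Burkholder's inequality, the $2p$-th moment of $\sum_{k<K}(j_k-\E[j_k|\Hc_{t_k}])$ given $\Ic$ is at most $CK^p$. Therefore
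\begin{equation}\label{eq:len}
\P\Big(\sum_{k<K}j_k>(C_1+1)K\,\Big|\,\Ic\Big)\le CK^{-p}=C\eps^{2p}.
\end{equation}

\medskip\noindent\textbf{Step 4: the states.}
Let $R:=N^{2\gamma}$. Set $s_k:=(z_0,z_k,\mathsf w_0,\dots,\mathsf w_{k-1})$ if
\[
\sum_{l<k}j_l\le(C_1+1)K,\qquad\max_{l\le k}|z_l|\le R,\qquad\|y_k\|\le R,
\]
and set $s_k:=\partial$ otherwise. The state $\partial$ is absorbing. A list of words is determined by its letters and by marking the last letter of each word. So the states lie in a deterministic set $S$ with $|S|\le1+(3R/\delta)^{2\bar n}e^{C_2K}$, for a constant $C_2$. Choose $K:=\lfloor\log N/(4C_2)\rfloor$. Since $4\gamma\bar n\le1/8$, we have $(K+1)|S|\le\sqrt N$ and $K\ge100\kappa^2$ for $N\ge N_0$.

When $s_k\ne\partial$, the path $y_k$ is recovered recursively as a Borel function of $(s_k,m_{t_k})$. Thus $\Delta_k$ is the sum of a Lebesgue integral and a Wiener integral whose integrands depend on the $\Hc_{t_k}$-measurable parameter $(s_k,m_{t_k})$. Such integrals have a version that is jointly Borel in the parameter and in $(B^{(k)},W^{(k)})$. As $s_{k+1}$ is a Borel function of $(s_k,m_{t_k},\Delta_k)$, we obtain \eqref{eq:chain}.

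Let $\hat y=(\hat x,\hat w)$ be $y_K$ if $s_K\ne\partial$, and $0$ otherwise. Define $\Gamma(s_K,\theta,m):=(\hat x_{\theta\wedge\cdot},\hat w,\theta)$. For pairs $(s,m)$ whose decoded path has norm above $R$, which never occur, we also take $\hat y=0$. We have $|z_l|\vee\|y_K\|\le2\rho_K$ for all $l$. So \eqref{eq:rho} and \eqref{eq:len} give
\[
\P(s_K=\partial\,|\,\Ic)\le C\eps^{2p}+C\min\{1,\Lambda/R\}^{2p}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:rho} and \eqref{eq:acc}, we get $\E[\|Y-\hat y\|^p|\Ic]\le C\chi_N(\Lambda)^p$. Finally, $\hat\tau$ is a stopping time with $0\le\hat\tau-\tau\le h$, so BDG gives $\E[\|X^\xi_{\tau\wedge\cdot}-X^\xi_{\hat\tau\wedge\cdot}\|^p|\Ic]\le C\eps^p\Lambda^p$. This proves \eqref{eq:code}.
\end{proof}

The right-hand side of \eqref{eq:code} will be estimated by
\begin{equation}\label{eq:chi}
\|\chi_N(\Lambda)\|_{L^p}\le Cr_N\quad\text{for }\Lambda=1+|\nu|_p+|X_0|\text{ and for }\Lambda=1+|\nu^N|_p+|X^I_0|.
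\end{equation}
To see this, let $X_0':=X_0\one_{\{|X_0|\le N^\gamma\}}$ and $\Lambda':=1+\|X'_0\|_{L^p}+|X'_0|\le3N^\gamma$. Then $\chi_N(\Lambda')\le C\Lambda'(\log N)^{-1/2}$. Moreover, $\|\Lambda-\Lambda'\|_{L^p}\le2e_N+2\Theta_\nu(N^\gamma)$, and $\chi_N$ is $4$-Lipschitz.

\subsection{Propagation of chaos for weak stopped rules}

\begin{proposition}\label{prop:easy}
Let $\P\in\Pc_W(\nu)$. There is a generalized strategy, on a space that also carries $\mu$, such that $(B,\mu)$ has the same law as under $\P$ and
\[
\sup_t\|\dd_t(\mu^N,\mu)\|_{L^p}\le
\begin{cases}Cr_N&\text{under Assumption \ref{ass:P}, for }N\ge N_0,\\ C(N^{-1/(n+2)}+e_N)&\text{under the hypotheses of Theorem \ref{thm:markov}.}\end{cases}
\]
In the second case $C$ depends also on $M$.
\end{proposition}

\begin{proof}
Take $(B,\mu)$ with its law under $\P$, independent of $\bX_0$. The $x_0$-marginal of $\mu$ is $\nu$. So by \eqref{eq:h} the measures $\mu^i:=h_i(x_0)\,\mu(dx,dw,d\theta)$ are probabilities with average $\mu$. Given $(\bX_0,B,\mu)$, draw independent $Z^i=(\bar X^i,W^i,\tau^i)$ with laws $\mu^i$, and let $\bar\mu:=\frac1N\sum_i\delta_{Z^i}$. Then
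\begin{equation}\label{eq:avg}
\frac1N\sum_i\Lc(Z^i,B,\mu)=\P,\qquad\frac1N\sum_i\E|\bar X^i_0-X^i_0|^p=e_N^p .
\end{equation}

We check that $\bB$ is a Brownian motion for the filtration of $(\bX_0,B_{t\wedge\cdot},\mu_t,(\pi_tZ^i)_i)$. By Definition \ref{def:weak}(iii)--(iv), almost surely the coordinate $w$ is a Brownian motion under $\mu$ for the filtration of $(\pi_t)$. The same holds under $\mu^i$, whose density depends only on $x_0$. Hence the increments of $(W^i)_i$ after $t$ are Brownian and independent of $(\bX_0,B,\mu,(\pi_tZ^i)_i)$. Also, the conditional law of $(\pi_tZ^i)_i$ given $(\bX_0,B,\mu)$ depends only on $(\bX_0,\mu_t)$. So the increments of $B$ after $t$ are independent of the past.

Thus $(\tau^i)_i$ is a generalized strategy. By \eqref{eq:avg}, the law of $(Z^i,B,\mu)$ is absolutely continuous with respect to $\P$, so each $\bar X^i$ solves \eqref{eq:MKV} with $(W^i,\tau^i)$. Let $(X^i)_i$ solve \eqref{eq:N}. We have $\dd_t(\mu^N,\bar\mu)^p\le\frac1N\sum_i\|X^i-\bar X^i\|_t^p$. So \eqref{eq:stab} and Gronwall's lemma give
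\[
\sup_t\|\dd_t(\mu^N,\mu)\|_{L^p}\le Ce_N+C\sup_t\|\dd_t(\bar\mu,\mu)\|_{L^p}.
\]
It remains to bound the last term.

\medskip\noindent\emph{Path-dependent case.}
Apply Proposition \ref{prop:code} under $\P$, with $\xi=X_0$, $m=\mu$ and $\Lambda=1+|\nu|_p+|X_0|$. Here $X=X^\xi_{\tau\wedge\cdot}$. For fixed $(B,\mu)$, the pair $(s_K,\hat\tau)$ is a function on $E$ with at most $\sqrt N$ values. Push $\bar\mu$ and $\mu$ forward by this function, and then by $\Gamma(\cdot,\cdot,\mu)$. By \eqref{eq:code}, \eqref{eq:chi} and \eqref{eq:avg}, this moves each of them by a $\Wc_p$-distance of at most $Cr_N$ in $L^p$. By \eqref{eq:count}, applied given $(\bX_0,B,\mu)$, the two images satisfy $\E\Wc_p^p\le CN^{2p\gamma-1/4}\le CN^{-1/8}$. Since $\dd_t\le\Wc_p$, the claim follows.

\medskip\noindent\emph{Markov case.}
We use the dyadic argument of \cite{DSS,FG}. Let $\Qc_j$ be the partition of $\Xb$ by dyadic boxes of side $2^{-j}$ in space and $4^{-j}$ in time, and let $y_Q$ be the spatial centre of a box $Q$. Given $u,v\in\Pc_q(\Xb)$ and $k\ge0$, match as much mass as possible inside the boxes of $\Qc_k$, then inside those of $\Qc_{k-1}$, and so on. Couple arbitrarily what is left after $\Qc_0$. This gives
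\[
\Wc_q(u,v)^q\le C2^{-kq}+C\sum_{j=0}^k2^{-jq}\sum_{Q\in\Qc_j}\jb{y_Q}^q|u(Q)-v(Q)|.
\]
For $u=[\bar\mu]_t$ and $v=[\mu]_t$, conditional independence gives $\|u(Q)-v(Q)\|_{L^2}\le(\E v(Q)/N)^{1/2}$. The usual moment estimate gives $\E^\P\|X\|^{n+5}\le C$. By the Cauchy--Schwarz inequality,
\[
\sum_{Q\in\Qc_j}\jb{y_Q}^q(\E v(Q))^{1/2}\le C\Big(\sum_{Q\in\Qc_j}\jb{y_Q}^{2q-n-5}\Big)^{1/2}\le C2^{j(n+2)/2}.
\]
Choose $2^k\asymp N^{1/(n+2)}$. Since $2q<n+2$, we obtain $\|\Wc_q(u,v)^q\|_{L^2}\le CN^{-q/(n+2)}$. Hence $\|\dd_t(\bar\mu,\mu)\|_{L^2}\le CN^{-1/(n+2)}$.
\end{proof}

\subsection{From finite population to weak stopped rules: the path-dependent case}

\begin{proposition}\label{prop:hardP}
Let Assumption \ref{ass:P} hold and let $N\ge N_0$. For every strategy there is a rule in $\Pc_W(\nu)$, realized on $\Omega^0\times\Omega'$ with the same $B$, such that $\|\Wc_p(\mu,\mu^N)\|_{L^p}\le Cr_N$.
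\end{proposition}

\begin{proof}
Let $W$ be a Brownian motion on $\Omega'$. Run \eqref{eq:chain} with $m=\mu^N$. We write $(s^i_k)$ for the chain obtained from $(X^i_0,W^i,B)$, and $(s_k)$ for the chain obtained from $(X^I_0,W,B)$. By Lemma \ref{lem:mom} these are inputs, with $\Ic=\sigma(\bX_0,I)$ and $\Lambda=1+|\nu^N|_p+|\xi|$.

Define the observed stopping frequencies, with $0/0:=1$, and the stopping time of the tagged particle by
\[
\beta_k(s):=\frac{\#\{i:s^i_k=s,\ \hat\tau^i=t_k\}}{\#\{i:s^i_k=s,\ \hat\tau^i\ge t_k\}},\qquad\tau:=\min\{t_k:U_k\le\beta_k(s_k)\}.
\]
Since $\beta_k$ is $\Fc^N_{t_k}$-measurable and $\beta_K=1$, this is an $\Hb$-stopping time. On $S\times\{t_0,\dots,t_K\}$ consider the random probabilities
\[
u_k:=\frac1N\sum_i\delta_{(s^i_k,\hat\tau^i\wedge t_k)},\qquad u'_k:=\Lc(s_k,\tau\wedge t_k\,|\,\Nc).
\]
By \eqref{eq:I}, $u_0=u'_0$.

We introduce two random Markov kernels on this set. The kernel $G_k$ leaves $(s,t_k)$ in place with probability $\beta_k(s)$, and sends it to $(s,t_{k+1})$ otherwise. It leaves all other points in place. The kernel $P_k$ sends $(s,\theta)$ to $(\Phi_k(s,\mu^N_{t_k},B^{(k)},w),\theta)$, where $w$ is a fresh Brownian path. The variables $U_k$ and $W^{(k)}$ are independent of each other, and jointly independent of $\Nc$ and $(s_k,\tau\wedge t_k)$. Together with the definition of $\beta_k$, this gives
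\[
u'_{k+1}=u'_kG_kP_k,\qquad u_kG_k=\frac1N\sum_i\delta_{(s^i_k,\hat\tau^i\wedge t_{k+1})}.
\]

The variables $\hat\tau^i\wedge t_{k+1}$ are $\Fc^N_{t_k}$-measurable. Given $\Fc^N_{t_k}\vee\sigma(B^{(k)})$, the pairs $(s^i_{k+1},\hat\tau^i\wedge t_{k+1})$ are therefore independent, and $u_{k+1}$ has mean $u_kG_kP_k$. Markov kernels contract $\ell^1$, so \eqref{eq:count} gives
\[
\E\|u_{k+1}-u'_{k+1}\|_{\ell^1}\le N^{-1/4}+\E\|u_k-u'_k\|_{\ell^1}.
\]
Hence $\E\|u_K-u'_K\|_{\ell^1}\le KN^{-1/4}$. By \eqref{eq:count} again, the images $\hat u,\hat u'$ of $u_K,u'_K$ under $\Gamma(\cdot,\cdot,\mu^N)$ satisfy
\[
\E\,\Wc_p(\hat u,\hat u')^p\le CKN^{2p\gamma-1/4}\le CN^{-1/8}.
\]

Let $X'$ be the process $X^\xi$ of the tagged input, stopped at $\tau$, and let $\mu':=\Lc(X',W,\tau|\Nc)$. By pathwise uniqueness, $X^i$ is the process $X^\xi$ of the $i$-th input, stopped at $\tau^i$. So \eqref{eq:code}, \eqref{eq:chi} and \eqref{eq:I} give
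\[
\|\Wc_p(\mu^N,\hat u)\|_{L^p}+\|\Wc_p(\mu',\hat u')\|_{L^p}\le Cr_N .
\]
Thus $\|\Wc_p(\mu',\mu^N)\|_{L^p}\le Cr_N$. Lemma \ref{lem:close} now applies, with $\mathcal R\equiv X^I_0-X_0$.
\end{proof}

\subsection{From finite population to weak stopped rules: the Markov case}

We need uniqueness for a linear stochastic Fokker--Planck equation. The argument is that of Kurtz and Xiong \cite{KX}. We include it because our coefficients are unbounded.

\begin{lemma}\label{lem:KX}
Let $\mathsf b(t,y)$, $\mathsf g(t,y)$, $\mathsf s(t,y)$ be $\F^N$-progressive fields that are Lipschitz in $y\in\R^n$ and bounded at $y=0$, uniformly in time and in the randomness. Consider the equation
\begin{equation}\label{eq:FP}
d\rho_t(\phi)=\rho_t\Big(\mathsf b\cdot\nabla\phi+\tfrac12(\mathsf g\mathsf g^\top+\mathsf s\mathsf s^\top):\nabla^2\phi\Big)dt+\rho_t(\nabla\phi^\top\mathsf g)\,d\bB_t
\end{equation}
for Schwartz functions $\phi$. Given an initial density with $\E\|\rho_0\|^2_{L^2(\R^n)}<\infty$, there is at most one adapted, weakly continuous, subprobability-valued solution with $\sup_t\E\rho_t(|\cdot|^2)<\infty$.
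\end{lemma}

\begin{proof}
Let $k_\eta$ be the centred Gaussian density with covariance $\eta I_n$. For a finite signed measure $v$, let
\[
\Ec_\eta(v):=\|k_{\eta/2}*v\|_{L^2}^2=\iint k_\eta(y-y')\,v(dy)v(dy').
\]
Let $(v_t)$ be a solution or a difference of two solutions. Apply It\^o's formula to $(k_{\eta/2}*v_t)(x)^2$, take expectations and integrate in $x$. The moment bound justifies Fubini's theorem. To the resulting drift add the nonnegative quantity $\|\int\mathsf s(t,y)^\top\nabla k_{\eta/2}(\cdot-y)v_t(dy)\|_{L^2}^2$. Writing $\delta\mathsf b:=\mathsf b(t,y)-\mathsf b(t,y')$, and similarly for $\mathsf g$ and $\mathsf s$, we find
\[
\frac d{dt}\E\,\Ec_\eta(v_t)\le\E\iint\Big(\delta\mathsf b\cdot\nabla k_\eta+\tfrac12(\delta\mathsf g\,\delta\mathsf g^\top+\delta\mathsf s\,\delta\mathsf s^\top):\nabla^2k_\eta\Big)(y-y')\,v_t(dy)v_t(dy').
\]
We have $|x||\nabla k_\eta(x)|+|x|^2|\nabla^2k_\eta(x)|\le Ck_{2\eta}(x)$. So, for a constant $C'$ independent of $\eta$,
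\[
\E\,\Ec_\eta(v_t)\le\E\,\Ec_\eta(v_0)+C'\int_0^t\E\,\Ec_{2\eta}(|v_s|)\,ds .
\]
For a solution, $|v_s|=v_s$ and $\Ec_{2\eta}\le\Ec_\eta$. Gronwall's lemma and $\eta\downarrow0$ give $\sup_t\E\|v_t\|_{L^2}^2<\infty$. For a difference of two solutions with the same initial value, we can then let $\eta\downarrow0$ to get $\E\|v_t\|_{L^2}^2\le C'\int_0^t\E\|v_s\|_{L^2}^2ds$. Hence $v=0$.
\end{proof}

\begin{proposition}\label{prop:hardM}
Assume the hypotheses of Theorem \ref{thm:markov}. Let $\taub$ be a strategy whose components take values in $\{t_1,\dots,t_K\}$, where $0=t_0<t_1<\dots<t_K=T$. There is a rule in $\Pc_W(\nu)$, realized on $\Omega^0\times\Omega'$, such that
\[
\sup_t\|\dd_t(\mu,\mu^N)\|_{L^2}\le C\big(N^{-1/(n+2)}+e_N\big).
\]
The constant depends on $M$ but not on the grid.
\end{proposition}

The tagged particle will be a Markovian projection, given $\Nc$, of a randomly chosen and slightly displaced particle. This is an explicit instance of the conditional mimicking of Lacker, Shkolnikov and Zhang \cite{LSZ}.

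\begin{proof}
Under Assumption \ref{ass:M}, $a(t,x,m)$ depends on $x$ only through $x_t$, and we write $a(t,y,m)$ for $y\in\R^n$. Let $\eps:=N^{-1/(n+2)}$, $a^i_t:=a(t,X^i_t,\mu^N)$ and $H_i:=1+\|X^i\|+|\mu^N|_2$. The usual moment estimate gives $\frac1N\sum_i\E H_i^8\le C$.

\medskip\noindent\textbf{Step 1: mollification.}
Let $\varphi$ be the probability density on $\R^n$ proportional to $\jb{z}^{-n-3}$. It has a finite second moment. Set
\[
\lambda(x):=\eps\jb{x}^4,\qquad\varphi_x(y):=\lambda(x)^{-n}\varphi\Big(\frac{y-x}{\lambda(x)}\Big),\qquad\varphi^i_t:=\varphi_{X^i_t},\qquad z^i_t(y):=\frac{y-X^i_t}{\lambda(X^i_t)}.
\]
By It\^o's formula, $d\lambda(X^i_t)=\beta^i_t\,d\zeta^i_t$ for a row vector $\beta^i_t$ with $|\beta^i_t|\le C\eps H_i^4$. Define
\[
\tilde a^i(t,y)=(\tilde b^i,\tilde\sigma^i,\tilde\sigma^i_0)(t,y):=a^i_t+z^i_t(y)\beta^i_t .
\]
For each fixed $z\in\R^n$, the process $X^{i,z}:=X^i+\lambda(X^i)z$ solves $dX^{i,z}_t=\tilde a^i(t,X^{i,z}_t)\,d\zeta^i_t$ on $[0,\tau^i]$. Moreover,
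\begin{equation}\label{eq:delta}
|\tilde a^i(t,y)-a^i_t|+|\tilde a^i(t,y)-a(t,y,\mu^N)|\le C\delta_i(t,y),\qquad\delta_i(t,y):=\eps H_i^4|z^i_t(y)| .
\end{equation}

\medskip\noindent\textbf{Step 2: the tagged particle.}
On $[t_k,t_{k+1}]$ let
\[
\Ac_k:=\{i:\tau^i>t_k\},\qquad u_t:=\frac1N\sum_{i\in\Ac_k}\varphi^i_t,\qquad\alpha_i:=\frac{\varphi^i_t}{Nu_t}\quad(i\in\Ac_k).
\]
Put $\alpha_i:=0$ for $i\notin\Ac_k$, and $\bar\sigma_0:=\sum_i\alpha_i\tilde\sigma^i_0$. On $\Omega'$, take Brownian motions $\widetilde W^i,\widetilde B^i$ of dimensions $d$ and $\ell$. Take also a variable $G$ with density $\varphi$, known at time $0$ and independent of the other variables in use.

Start from $Y_0:=X^I_0+\lambda(X^I_0)G$. If $Y$ has not been stopped at or before $t_k$, let it solve on $[t_k,t_{k+1}]$
\begin{equation}\label{eq:Y}
dY_t=\sum_i\alpha_i\tilde a^i\,d\zeta^i_t+\sum_i\sqrt{\alpha_i(1-\alpha_i)}\,\tilde\sigma^i\,d\widetilde W^i_t+\sum_i\sqrt{\alpha_i}\,(\tilde\sigma^i_0-\bar\sigma_0)\,d\widetilde B^i_t,
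\end{equation}
with coefficients evaluated at $(t,Y_t)$. Stop it at $t_{k+1}$ if
\[
U_{k+1}\le\sum_{i:\,\tau^i=t_{k+1}}\alpha_i(t_{k+1},Y_{t_{k+1}}),
\]
where the weights are those of $[t_k,t_{k+1}]$. Let $\tau$ be the stopping date, and keep $Y$ constant after $\tau$. The tagged particle is stopped no later than the last of the $N$ particles, so $\sum_i\alpha_i=1$ while it runs.

Equation \eqref{eq:Y} is well posed. Indeed, as long as $\max_i|X^i_t|+|\mu^N_t|_2$ stays below a given level, $\nabla\log\varphi^i_t(y)=O(1/\jb{y})$. The gradients of $\alpha_i$, $\sqrt{\alpha_i}$ and $\sqrt{1-\alpha_i}$ are then $O(1/\jb{y})$ as well, and $\tilde a^i$ is affine in $y$. So the coefficients are uniformly Lipschitz in $y$ and bounded at $0$, up to $\F^N$-stopping times that are eventually equal to $T$. These Lipschitz constants do not enter the estimates below.

\medskip\noindent\textbf{Step 3: its conditional law.}
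We show by induction on $k$ that, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{eq:law}
\P(Y_t\in dy,\ \tau>t_k\,|\,\Nc)=u_t(y)\,dy .
\end{equation}
At $t=t_k$ this follows from \eqref{eq:I} if $k=0$, and from the induction hypothesis and the stopping rule if $k\ge1$.

Let $\mathsf b:=\sum_i\alpha_i\tilde b^i$ and $\mathsf g:=(\alpha_1\tilde\sigma^1,\dots,\alpha_N\tilde\sigma^N,\bar\sigma_0)$. Let $\mathsf s$ collect the coefficients of the $\widetilde W^i$ and $\widetilde B^i$ in \eqref{eq:Y}. By It\^o's formula and integration over $\Omega'$, the left side of \eqref{eq:law} solves \eqref{eq:FP}. A direct computation gives
\[
\mathsf g\mathsf g^\top+\mathsf s\mathsf s^\top=\sum_i\alpha_i\big(\tilde\sigma^i(\tilde\sigma^i)^\top+\tilde\sigma_0^i(\tilde\sigma_0^i)^\top\big).
\]
Now apply It\^o's formula to $u_t(\phi)=\frac1N\sum_{i\in\Ac_k}\int\phi(X^{i,z}_t)\varphi(z)\,dz$, and use $\varphi^i_t/N=\alpha_iu_t$. This shows that $u$ solves \eqref{eq:FP} too. Restrict both sides to the event that the localizing time of Step 2 exceeds $t_k$, and stop them at that time. Then Lemma \ref{lem:KX} applies, and \eqref{eq:law} follows.

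By \eqref{eq:law} and the stopping rule, for every $t$,
\[
\Lc(Y_t,\tau^{(t)}\,|\,\Nc)=\frac1N\sum_i\varphi^i_t(y)\,dy\otimes\delta_{(\tau^i)^{(t)}}.
\]
Define
\[
W_t:=\sum_i\int_0^{t\wedge\tau}\sqrt{\alpha_i(s,Y_s)}\,d\widetilde W^i_s+\widetilde W^1_t-\widetilde W^1_{t\wedge\tau},\qquad\mu':=\Lc(Y,W,\tau\,|\,\Nc).
\]
By L\'evy's theorem, $(W,B)$ is an $\Hb$-Brownian motion and $W$ is an $(\Hc_t\vee\Nc)$-Brownian motion. Since $q\le2$, the formula for the conditional law gives
\begin{equation}\label{eq:moll}
\E\,\dd_t(\mu',\mu^N)^2\le\frac CN\sum_i\E\,\lambda(X^i_t)^2\le C\eps^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: the remainder.}
Let $\mathcal R$ be the remainder of Lemma \ref{lem:close} for $X'=Y$. Then $\|\mathcal R_0\|_{L^2}\le e_N+C\eps$. Write $(b,\sigma,\sigma_0)$ for $a(t,Y_t,\mu^N)$. Before $\tau$,
\begin{align*}
d\mathcal R_t=\sum_i\Big[&\alpha_i(\tilde b^i-b)\,dt+\alpha_i(\tilde\sigma^i_0-\sigma_0)\,dB_t+\alpha_i\tilde\sigma^i\,dW^i_t\\
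&+\sqrt{\alpha_i}\big(\sqrt{1-\alpha_i}\,\tilde\sigma^i-\sigma\big)\,d\widetilde W^i_t+\sqrt{\alpha_i}\,(\tilde\sigma^i_0-\bar\sigma_0)\,d\widetilde B^i_t\Big].
\end{align*}
By \eqref{eq:delta}, Jensen's inequality and $1-\sqrt{1-\alpha}\le\alpha$, the squared drift and the rate of quadratic variation are at most $C\sum_i(\alpha_i\delta_i^2+\alpha_i^2|a^i_t|^2)$. So Doob's inequality and \eqref{eq:law} give
\begin{equation}\label{eq:R}
\E\|\mathcal R-\mathcal R_0\|^2\le C\int_0^T\E\Big[\frac1N\sum_i\int\big(\delta_i^2+\alpha_i|a^i_t|^2\big)\varphi^i_t\,dy\Big]dt .
\end{equation}
Since $\int\delta_i^2\varphi^i_t\,dy\le C\eps^2H_i^8$, the first term contributes at most $C\eps^2$. For the second, we have $|a^i_t|\le C\jb{X^i_t}(1+|\mu^N|_2)$, and we claim that
\begin{equation}\label{eq:overlap}
\frac1N\sum_i\jb{X^i_t}^2\int\alpha_i\varphi^i_t\,dy\le\frac{\eps^2}N\sum_i\jb{X^i_t}^6+\frac{C\eps^{-n}}N .
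\end{equation}

The indices with $\jb{X^i_t}^2>1/\eps$ contribute at most the first term on the right, because $\alpha_i\le1$. Since $\sum_i\alpha_i\le1$, the other indices contribute at most
\[
\frac1N\int\sup_{\jb{x}^2\le1/\eps}\jb{x}^2\varphi_x(y)\,dy .
\]
For $l\ge0$, split the shell $\{2^l\le\jb{x}<2^{l+1}\}$ into at most $C(1+\eps^{-n}8^{-ln})$ pieces of diameter at most $\eps16^l$. If $x,x'$ lie in the same piece, then $|x-x'|\le\lambda(x')$ and $\lambda(x)/\lambda(x')\in[1/16,16]$, so $\varphi_x\le C\varphi_{x'}$. The last integral is therefore at most
\[
C\sum_{l:\,4^l\le1/\eps}4^l\big(1+\eps^{-n}8^{-ln}\big)\le C\eps^{-n}.
\]
This proves \eqref{eq:overlap}.

By the choice of $\eps$ we have $\eps^{-n}/N=\eps^2$. Hence the right side of \eqref{eq:R} is at most $C\eps^2\frac1N\sum_i\E H_i^8\le C\eps^2$. In view of \eqref{eq:moll}, Lemma \ref{lem:close} completes the proof.
\end{proof}

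\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
(i) For $N\ge N_0$, Proposition \ref{prop:hardP} and \eqref{eq:lift} show that every element of $\Pc^N$ is within $Cr_N$ of $\Pc_W(\nu)$. Proposition \ref{prop:easy}, \eqref{eq:lift} and Lemma \ref{lem:derand} give the converse. For $N<N_0$, Lemma \ref{lem:mom} gives $D_N\le C(1+|\nu|_p+e_N)\le Cr_N$.

For the lower bound, let $m^w$ denote the $w$-marginal of $m$. Under a weak rule, the $x_0$-marginal of $\mu$ is $\nu$ and $\mu^w=\Wb$. So, under any coupling of an element of $\Pc^N$ with a weak rule,
\[
\Wc_p(\mu^N,\mu)\ge\max\big\{\Wc_p(\nu^N,\nu),\ \Wc_1((\mu^N)^w,\Wb)\big\}.
\]
It remains to recall the classical small ball argument. If $\|W-w\|\le r$ for a fixed path $w$, then $\lfloor r^{-2}\rfloor$ independent increments of $W$, over intervals of length $Tr^2$, each lie within $2r$ of a prescribed value. So a ball of radius $r$ has Wiener measure at most $\exp(-c\lfloor r^{-2}\rfloor)$. If $r$ is a small multiple of $(\log N)^{-1/2}$, then $N$ such balls have total mass at most $1/2$. Hence
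\begin{equation}\label{eq:ball}
\Wc_1(\rho,\Wb)\ge c(\log N)^{-1/2}\quad\text{for every probability $\rho$ carried by at most $N$ paths.}
\end{equation}

(ii) The map $x\mapsto\lfloor x\rfloor_{N^{-\gamma}}\one_{\{|x|\le N^\gamma\}}$ takes at most $CN^{2n\gamma}\le CN^{1/16}$ values, all of norm at most $CN^\gamma$. Since $\E\nu^N=\nu$, it moves each of $\nu^N$ and $\nu$ by a $\Wc_p$-distance of at most $\sqrt nN^{-\gamma}+\Theta_\nu(N^\gamma)$ in $L^p$. By \eqref{eq:count}, the two images satisfy $\E\Wc_p^p\le CN^{p\gamma-15/32}\le CN^{-p\gamma}$. This bounds $e_N$. The bound on $r_N$ follows from
\[
\Theta_\nu(N^\gamma)^p\le(\gamma\log N)^{-p/2}\int|x|^p\log^{p/2}(2+|x|)\,\nu(dx).
\]

(iii) The first equivalence, and the necessity in the second, follow from (i). Suppose that $e_N=O((\log N)^{-1/2})$. Some realization of $\nu^N$ is within distance $e_N$ of $\nu$. Its atoms lie in the ball of radius $R_N:=N^{1/p}(1+|\nu|_p+\sup_ke_k)$, so $\Theta_\nu(2R_N)\le2e_N$. Since $\Theta_\nu$ is nonincreasing, $\Theta_\nu(R)=O((\log R)^{-1/2})$ as $R\to\infty$. Thus $r_N=O((\log N)^{-1/2})$, and (i) applies.
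\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
The function $\int_0^\tau f(s,X,\mu)ds+g(\tau,X,\mu)$ has modulus $C\omega$ on $\Omega$. By Jensen's inequality, $|J(\P)-J(\P')|\le C\omega(\Wc_p(\P,\P'))$. Since $\omega(Cr)\le C\omega(r)$ for $C\ge1$, parts (i) and (ii) follow from Theorem \ref{thm:rules}(i).

For (iii), take $f=0$ and $g=\pm\omega(1\wedge\Wc_1(m^w,\Wb))$. Then $V(\nu)=0$, and \eqref{eq:ball} gives the claim.

There is also an example that does not involve $m^w$. Take $n=d$, $(b,\sigma,\sigma_0)=(0,I_n,0)$, zero initial data, $f=0$ and $g=-\omega(1\wedge\Wc_1(m^x,\Wb))$, where $m^x$ is the $x$-marginal of $m$. The rule $\tau=T$ shows that $V(\delta_0)=0$, while $V^N\le-c\,\omega((\log N)^{-1/2})$ by \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
For a weak rule, and for the law given by a generalized strategy, we have $J(\P)=\E^\P[F(\mu)]$, where
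\[
F(m):=\int_E\Big(\int_0^\theta f(t,x,m)\,dt+g(\theta,x,m)\Big)m(dx,dw,d\theta).
\]
The function $(y,\theta)\mapsto f(t,y,m)\one_{\{\theta=T+1\}}$ is Lipschitz on $\Xb$, uniformly in $(t,m)$. Therefore
\[
|F(m)-F(m')|\le C\int_0^T\dd_t(m,m')\,dt+C\,\dd_T(m,m').
\]
If $m'\to m$ in $\Wc_2$, then $\dd_t(m',m)\to0$ for $t=T$ and for every $t$ such that $m(\theta=t)=0$. So $F$ is continuous on $\Pc_2(E)$, and it has linear growth. By Lemma \ref{lem:derand}, $V^N$ is unchanged if we allow generalized strategies, or if we allow only strategies with values in finite subsets of $(0,T]$. Proposition \ref{prop:easy} now bounds $V(\nu)-V^N$, and Proposition \ref{prop:hardM} bounds $V^N-V(\nu)$.

For optimality we penalize the distance to a diffuse target, as in \cite{DDJ}. Take $n=d$, $(b,\sigma,\sigma_0)=(0,I_n,0)$, zero initial data and $f=0$. Let $\rho^*$ be the law of $(W_\tau,\tau)$, where $\tau$ is uniform on $[T/2,T]$ and independent of $(W,B)$. Set $g:=-(1\wedge\Wc_1([m]_T,\rho^*))$. This $\tau$ defines a weak rule, so $V(\delta_0)=0$.

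The measure $\rho^*$ has a bounded density, so it gives mass at most $Cr^{n+2}$ to a parabolic ball of radius $r$. If $r$ is a small multiple of $N^{-1/(n+2)}$, then $N$ such balls have total mass at most $1/2$. Every probability carried by at most $N$ points is therefore at $\Wc_1$-distance at least $cN^{-1/(n+2)}$ from $\rho^*$. Hence $V^N\le-cN^{-1/(n+2)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} E. Bayraktar, I. Ekren and X. He. Mean-field optimal stopping with endogenous quantile cutoffs. arXiv:2609.03277, 2026.

\bibitem{CJS} P. Cardaliaguet, J. Jackson and P. E. Souganidis. Mean field control with stopping. arXiv:2603.21204, 2026.

\bibitem{Cecchin} A. Cecchin. Finite state $N$-agent and mean field control problems. \emph{ESAIM Control Optim. Calc. Var.} 27, 2021.

\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287, 2024.

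\bibitem{DSS} S. Dereich, M. Scheutzow and R. Schottstedt. Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.

\bibitem{DPT} M. F. Djete, D. Possama\"i and X. Tan. McKean--Vlasov optimal control: limit theory and equivalence between different formulations. \emph{Math. Oper. Res.} 47, 2022.

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{He} X. He. On the limit theory of mean field optimal stopping with non-Markov dynamics and common noise. arXiv:2310.00407, 2023.

\bibitem{HY1} X. He and F. Yuan. Sharp functional quantization and empirical Wasserstein rates for It\^o processes. arXiv:2608.07879, 2026.

\bibitem{HY2} X. He and F. Yuan. Approximating It\^o processes in adapted Wasserstein distance with finite support laws. arXiv:2611.22282, 2026.

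\bibitem{KX} T. G. Kurtz and J. Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.} 83, 1999.

\bibitem{Lacker} D. Lacker. Limit theory for controlled McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55, 2017.

\bibitem{LSZ} D. Lacker, M. Shkolnikov and J. Zhang. Superposition and mimicking theorems for conditional McKean--Vlasov equations. \emph{J. Eur. Math. Soc.} 25, 2023.

\bibitem{MZL} L. Magnino, Y. Zhu and M. Lauri\`ere. Learning to stop: deep learning for mean field optimal stopping. \emph{ICML}, 2025. arXiv:2410.08850.

\bibitem{Munoz} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.

\bibitem{TTZ} M. Talbi, N. Touzi and J. Zhang. From finite population optimal stopping to mean field optimal stopping. \emph{Ann. Appl. Probab.} 34, 4237--4267, 2024.

\end{thebibliography}

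\end{document}
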